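\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\frakR}{\mathfrak{R}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Prescribing the spectrum]{Prescribing the spectrum of the Dirichlet to Neumann operator on the two-sphere}
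\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the inverse spectral problem for the Dirichlet to Neumann operator $\Lambda_q$ of $-\Delta+q$ in the unit ball of $\R^3$. The averaging method conjugates $\Lambda_q$ to $\Lambda_0+Q$, where $Q$ has order $-1$ and commutes with $\Lambda_0$. We prove a converse: every real $Q$ whose principal symbol is a Morse function arises in this way, with no error term, from a smooth potential. The potential can moreover be prescribed at will on any smaller concentric ball. Thus, for all $q$ in an open and dense set, every rapidly decreasing perturbation of the spectrum of $\Lambda_q$ is again such a spectrum, and the spectrum does not determine $q$. The proof combines an observability estimate for Berezin-Toeplitz operators with a multiple scattering construction near the boundary.
\end{abstract}

\maketitle
\tableofcontents

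\section{Introduction}

\subsection{Setting and background}

Let $\B$ be the unit ball of $\R^3$, let $\Sp=\partial\B$, and let $q\in C^\infty(\overline\B)$ be real. We call $q$ \emph{admissible} if zero is not a Dirichlet eigenvalue of $L_q=-\Delta+q$. We then write $G_q$ for the Dirichlet Green function and $P_qf$ for the solution of $L_qu=0$ with boundary value $f$. The Dirichlet to Neumann operator
\[
\Lambda_qf=\partial_r(P_qf)|_{\Sp}
\]
is a self-adjoint classical pseudodifferential operator ($\Psi$DO). On the space $\calH_k$ of spherical harmonics of degree $k$ one has $\Lambda_0=k$. The difference $\Lambda_q-\Lambda_0$ has order $-1$ and principal symbol $q/2|\xi|$, see \cite{LU}. Hence the eigenvalues of $\Lambda_q$ gather in clusters of $2k+1$ around the large integers $k$.

Let $\frakR$ be the ring of classical $\Psi$DOs that commute with $\Lambda_0$. Their principal symbols are functions on the space $\calO$ of oriented great circles, which we identify with a unit sphere by means of the angular momentum $w=(w_1,w_2,w_3)$. We write $\hat q\in C^\infty(\calO)$ for the average of $q|_{\Sp}$ over great circles. An operator is \emph{real} if it preserves real functions. The averaging method of A.~Weinstein and V.~Guillemin, whose conjugations preserve real operators, gives the following.

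\begin{theorem}[\cite{W,G}; see also {\cite[Section 3]{PUV}}]\label{thm:ave}
Let $S$ be a real self-adjoint classical $\Psi$DO of order $-1$. Then $\Lambda_0+S$ is unitarily equivalent to $\Lambda_0+Q$, where $Q\in\frakR$ is real, self-adjoint, of order $-1$, and its principal symbol is the average of that of $S$ along the geodesic flow. For $\Lambda_0+S=\Lambda_q$ this symbol is $\hat q/2$.
\end{theorem}

S.~P\'erez-Esteva, A.~Uribe and C.~Villegas-Blas \cite{PUV} computed the first three terms of the Berezin symbol of $Q$, and from them the first three band invariants of $q$. Invariants of this kind see the spectrum only modulo rapidly decreasing sequences, and the potential only through its Taylor series at $\Sp$. They leave two questions open. Which sequences are the spectrum of some $\Lambda_q$? And does the exact spectrum say anything about $q$ inside the ball? Recall that the operator $\Lambda_q$ itself determines $q$ \cite{SU}.

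For radial potentials the picture is rigid. The eigenvalue shifts form a moment sequence, and their exponentially small terms determine $q$ in the interior \cite{DKN,DMMN}. The radial potentials are exactly those for which $\Lambda_q\in\frakR$ \cite{Sp}. On manifolds whose boundary is Anosov with simple length spectrum, the spectrum determines the Taylor series of the potential at the boundary \cite{F}. In the opposite direction, symmetry produces isospectral examples \cite{GHW}, and finitely many eigenvalues can be prescribed in a conformal class \cite{J}. We refer to \cite{CGGS} for a survey.

In this paper we answer both questions for an open and dense set of potentials. We show that the asymptotic expansion is the only constraint on the spectrum, and that the spectrum places no constraint on the restriction of $q$ to a compact subset of $\B$.

\subsection{The main results}

\begin{definition}
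A real self-adjoint $Q\in\frakR$ of order at most $-1$ is \emph{non-degenerate} if $Q=b(\Lambda_0)+Q'$, where $b$ is a real classical symbol, $Q'$ has negative integer order, and the principal symbol of $Q'$ is a Morse function on $\calO$. An admissible potential $q$ is \emph{non-degenerate} if $\Lambda_q$ is unitarily equivalent to $\Lambda_0+Q$ for such a $Q$.
\end{definition}

By Theorem \ref{thm:ave}, $q$ is non-degenerate whenever $\hat q$ is a Morse function. This is an open and dense condition, because $q\mapsto\hat q$ maps onto the even smooth functions. The definition also covers the case in which $q|_{\Sp}$ is odd and $\widehat{\partial_rq}$ is Morse, see \cite[Section 4]{PUV}.

\begin{theorem}\label{thm:main}
Let $Q$ be non-degenerate, let $0<r<1$, and let $V\in C^\infty(\overline\B)$ be real. There is an admissible potential $q\in C^\infty(\overline\B)$ such that $q=V$ on $\{|x|\le r\}$ and $\Lambda_q$ is unitarily equivalent to $\Lambda_0+Q$.
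\end{theorem}

Spectra will be listed in non-decreasing order, with multiplicity. The first consequence describes the set of spectra, as is classically done for Sturm-Liouville operators \cite{PT}.

\begin{corollary}\label{cor:char}
A non-decreasing real sequence $(\lambda_j)$ is the spectrum of $\Lambda_q$ for a non-degenerate potential $q$ if and only if it differs by $O(j^{-\infty})$ from the spectrum of $\Lambda_0+Q$ for a non-degenerate $Q$. In particular, this set of spectra is stable under all rapidly decreasing perturbations, small or not.
\end{corollary}

\begin{corollary}\label{cor:iso}
Let $q$ be non-degenerate and $r<1$. Every real smooth function on $\{|x|\le r\}$ extends to an admissible $\tilde q\in C^\infty(\overline\B)$ such that $\Lambda_{\tilde q}$ and $\Lambda_q$ have the same spectrum. In particular $q$ is isospectral to uncountably many potentials, no two of which are congruent under $O(3)$.
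\end{corollary}

The last consequence concerns the operators for which band invariants were first introduced. We write $\Delta_{\Sp}$ for the non-negative Laplacian of the sphere.

\begin{corollary}\label{cor:sphere}
Let $W\in C^\infty(\Sp)$ be non-negative, with $\hat W$ a Morse function. Then $\Delta_{\Sp}+W$ is unitarily equivalent to $\Lambda_q(\Lambda_q+1)$ for some admissible $q$.
\end{corollary}

\begin{remark}
Radial potentials are degenerate, and we do not decide whether $q=0$ is determined by its spectrum. Our potentials are large in a shell inside $\B$, and we do not claim that the Dirichlet realization of $L_q$ is positive. Thus they need not come from conductivities.
\end{remark}

\subsection{Outline of the proof}

There are three steps.

\subsubsection{A model that can be observed from one point}
Running the averaging method backwards, we find a potential $q_0$ that solves the problem modulo smoothing operators. We arrange that finitely many derivatives $\ell_m$ at a single point $y\in\Sp$ detect all eigenfunctions, with polynomial bounds. As in pole placement for linear control systems, all large eigenvalues can then be adjusted by a perturbation of finite rank,
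\begin{equation}\label{eq:odot}
\ell\odot f=\sum_m(\ell_m\otimes f_m+f_m\otimes\ell_m),\qquad f_m\in C^\infty(\Sp).
\end{equation}

\subsubsection{Non-local perturbations from local ones}
Small smooth potentials can imitate any small differential perturbation of $L_{q_0}$. We place such perturbations at depths $1/K$, $K=2^j$. The \emph{sources} lie below $y$ and have a rapidly decreasing size $\alpha_K$. They turn an eigenfunction $\phi$ into non-oscillating fields proportional to the $\ell_m(\phi)$. The \emph{controls} are spread over spheres, have size $\alpha_K^{3/2}$, and turn these fields back into oscillating ones. Together they produce a term \eqref{eq:odot} of size $\alpha_K^{5/2}$. All larger terms must be removed. The first order terms are suppressed by the form of the perturbations, and the interaction of the sources with one another is local and can be cancelled.

\subsubsection{A fixed point}
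The low eigenvalues are adjusted by resonant potentials placed deeper in the ball. Schauder's theorem then gives all eigenvalues at once. The use of a fixed point to pass from approximate to exact spectra goes back, for finitely many eigenvalues, to Y.~Colin de Verdi\`ere \cite{CdV}.

\medskip
Section \ref{sec:model} constructs the model. Section \ref{sec:scat} sets up the multiple scattering expansion, Section \ref{sec:constr} defines the potential, and Section \ref{sec:proofs} computes its spectrum. Two appendices contain the proofs that the scatterers we use come from smooth potentials.

\section{Averaging and the choice of a model}\label{sec:model}

Let $y=(0,0,1)$, and let $d=d(\omega)$ be the distance from $\omega\in\Sp$ to $y$. In the coordinates $(\omega_1,\omega_2)$ near $y$ define real distributions
\[
\ell_m=\operatorname{Re}(\partial_1+i\partial_2)^m\big|_y\quad(m\ge0),\qquad
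\ell_m=\operatorname{Im}(\partial_1+i\partial_2)^{|m|}\big|_y\quad(m<0).
\]
We write $\Omega^a$ for a product of $|a|$ infinitesimal rotations about the coordinate axes, and $\br{\tau}=(1+\tau^2)^{1/2}$. Points of the ball are written $x=e^{-t}\omega$, and $t$ is called the \emph{depth}. This section proves the following.

\begin{proposition}\label{prop:model}
Let $Q$ be non-degenerate. There are an admissible $q_0$ vanishing near $y$, a real symmetric smoothing operator $R$, and integers $n,p_0,C$, such that $\Lambda^\#=\Lambda_{q_0}+R$ has the following properties.
\begin{itemize}
\item[a)] $\Lambda^\#$ is unitarily equivalent to $\Lambda_0+Q$.
\item[b)] For large $k$, all $\sigma\in\R$, and all $\phi$ in the spectral subspace of $\Lambda^\#$ for $[k-\frac14,k+\frac14]$,
\[
\|\phi\|\le k^C\Big(\|(\Lambda^\#-\sigma)\phi\|+\sum_{|m|\le n}|\ell_m(\phi)|\Big).
\]
\item[c)] Let $H_m=-\Lambda^\#\ell_m\in C^\infty(\Sp\setminus\{y\})$. The matrix $\big(d^{3+|m|+|a|}\Omega^aH_m(\omega)\big)$, with rows $|a|\le p_0$ and columns $|m|\le n$, has a left inverse that is bounded uniformly in $\omega\ne y$.
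\end{itemize}
\end{proposition}

Adding a real symmetric smoothing operator changes the $k$-th cluster and its spectral subspace by $O(k^{-\infty})$. So b) persists under such additions, with the same $n$, and uniformly on bounded sets of smoothing operators.

\subsection{Two normalizations}

Let $\fb$ be the principal symbol of $Q'$. It is even, because $Q'$ is real. Let $\Gamma=\{w_3=0\}\subset\calO$ be the circle of geodesics through $y$.

\begin{lemma}\label{lem:position}
After conjugating $Q$ by a real unitary operator commuting with $\Lambda_0$, we may assume that
\begin{itemize}
\item[i)] all critical points of $\fb$ lie on $\Gamma$;
\item[ii)] every non-constant Hamiltonian trajectory of $\fb$ meets both $\{w_3>0\}$ and $\{w_3<0\}$;
\item[iii)] $\fb_0=\fb|_\Gamma$ is a Morse function.
\end{itemize}
\end{lemma}

\begin{proof}
Any real odd function on $\calO$ is the principal symbol of a self-adjoint $A\in\frakR$ of order one with $iA$ real. By Egorov's theorem, conjugation by $e^{iA}$ preserves $\frakR$ and composes $\fb$ with the Hamilton flow of that function. These flows descend to $\calO/\pm1$. There they generate a group that is transitive on tuples of distinct points with marked tangent lines.

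There are finitely many critical points and separatrices. We can therefore move the former to $\Gamma$, with $T\Gamma$ not null for the Hessian, and make each of the latter cross $\Gamma$ transversally. At the other points of $\Gamma$ we have $d\fb\ne0$. By Sard's theorem, a further small displacement supported away from the marked points gives iii). Finally, a closed trajectory bounds two open discs. Each contains a local extremum, hence a point of $\Gamma$, so the trajectory does not lie in a closed hemisphere bounded by $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:formal}
There are an admissible $q_0$ vanishing near $y$ and a real skew-adjoint $X\in\Psi^{-1}$ such that $e^X(\Lambda_0+Q)e^{-X}-\Lambda_{q_0}$ is smoothing.
\end{lemma}

\begin{proof}
Start with $X=0$, $q_0=0$, and suppose that the difference has order $-1-j$. Its principal symbol $\varrho$ is real and even in $\xi$. Adding $t^jV_j(\omega)$ to $q_0$ near $\Sp$ adds to $\Lambda_{q_0}$ an operator with principal symbol $j!\,V_j\,(2|\xi|)^{-1-j}$, see \cite{LU}. The Radon transform is bijective on even smooth functions and annihilates odd ones. So we can choose $V_j$, vanishing on $\{d<1\}$, such that $\varrho-j!V_j(2|\xi|)^{-1-j}$ has zero average on every geodesic. This difference equals $\{|\xi|,g\}$ with $g$ real and odd in $\xi$. It is removed by adding to $X$ a real skew-adjoint operator with symbol $\pm ig$. We sum the corrections asymptotically. Admissibility can be restored at any stage by changing $q_0$ in the interior, which does not affect the symbol.
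\end{proof}

We put $U=e^X$ and, provisionally, $\Lambda^\#=U(\Lambda_0+Q)U^{-1}$.

\subsection{Proof of part b)}

Suppose that b) fails for all $n$ and $C$. Along a sequence $k=1/h\to\infty$ there are then unit vectors $u\in\calH_k$ and real numbers $E$ such that
\begin{equation}\label{eq:contra}
(T-E)u=O(h^\infty),\qquad \ell_m(Uu)=O(h^\infty)\quad\text{for each }m.
\end{equation}
Here $T=k^jQ'|_{\calH_k}$, where $-j$ is the order of $Q'$. It is a Berezin-Toeplitz operator on $\calO$ with principal symbol $\fb$, see \cite{G2} and \cite[Appendix A]{PUV}. We use the calculus of these operators as in \cite{Ch}. Let $Y_m$, $|m|\le k$, be the standard orthonormal eigenbasis of the angular momentum $L_3$, so that $hL_3$ has symbol $w_3$. Write
\[
u=\sum c_mY_m,\qquad \psi(\vartheta)=\sum c_me^{im\vartheta},\qquad \nu_M=\|\psi\|_{H^{-M}}.
\]

\emph{Step 1: for every $l$ there is $M$ with $\nu_M=O(h^l)$.}
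Let $\fb_0[\cdot]$ denote the Fourier coefficients of $\fb_0$. The matrix of $T$ satisfies
\begin{equation}\label{eq:matrix}
|T_{m'm}|\le C_M\br{m-m'}^{-M},\qquad
|T_{m'm}-\fb_0[m'-m]|\le C_Mh^{1/2}\br m\br{m-m'}^{-M}.
\end{equation}
Indeed, the iterated commutators of $T$ with $L_3$ are bounded. Those of the difference between $T$ and the Toeplitz operator with multiplier $\fb$ are $O(h)$. The entries of the latter operator are integrals of the Fourier coefficients of $\fb$ on the parallels against $\sqrt{\pi_m\pi_{m'}}$, where $\pi_m$ is the probability density proportional to $(1+w_3)^{k+m}(1-w_3)^{k-m}$. This density has mean $O(hm)$ and variance $O(h)$, and $\int\sqrt{\pi_m\pi_{m'}}=1+O(h|m-m'|^2)$ for $|m|,|m'|\le k/2$. This gives \eqref{eq:matrix}, and therefore
\begin{equation}\label{eq:step1a}
\|(\fb_0-E)\psi\|_{H^{-M-1}}\le C_Mh^{1/2}\nu_M+O(h^\infty).
\end{equation}

The complex combination $\ell'_m$ of $\ell_{\pm m}$ that has weight $m$ satisfies $|\ell'_m(u)|\asymp k^{|m|+1/2}|c_m|$. Sobolev's inequality, applied to the iterated commutators of $U-1\in\Psi^{-1}$ with $L_3$, gives $|\ell'_m((U-1)Y_{m'})|\le Ck^{|m|+1/4}\br{m-m'}^{-M}$. By \eqref{eq:contra}, for each fixed $m$,
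\begin{equation}\label{eq:step1b}
|c_m|\le C_{m,M}h^{1/4}\nu_M+O(h^\infty).
\end{equation}

By iii), Malgrange's preparation theorem \cite[Chapter IV]{GG} and a partition of unity on $\R$, there is $n_0$ such that every smooth $g$ on the circle has the form $\sum_{|m|\le n_0}g_m(\fb_0)e^{im\vartheta}$ with smooth $g_m$. By the open mapping theorem we can take $\|g_m\|_{C^{M+2}}\le C\|g\|_{H^{M'}}$, for some $M'=M'(M)$. Since $g_m(\fb_0)-g_m(E)$ is divisible by $\fb_0-E$, duality gives
\[
\nu_{M'}\le C\|(\fb_0-E)\psi\|_{H^{-M-1}}+C\sum_{|m|\le n_0}|c_m|\le Ch^{1/4}\nu_M+O(h^\infty),
\]
where we used \eqref{eq:step1a} and \eqref{eq:step1b}. We iterate this, starting from $\nu_0=1$.

\emph{Step 2: a one-sided quasimode.}
Let $\Pi_+$ be the projection onto $\{m>0\}$. For any Toeplitz operator $A$, the first estimate of \eqref{eq:matrix} gives $\|[A,\Pi_+]u\|\le C_M\nu_M$ for all $M$. So $[A,\Pi_+]u=O(h^\infty)$. By symmetry we may assume $\|\Pi_+u\|\ge1/2$. Then $(T-E)\Pi_+u=O(h^\infty)$, so the microsupport of $\Pi_+u$ is invariant under the Hamilton flow of $\fb$. It lies in $\{w_3\ge0\}$, so by ii) it consists of critical points. Localizing at one of them and passing to a subsequence, we get unit vectors $v$, microsupported at a critical point on $\Gamma$, such that
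\[
(T-E)v=O(h^\infty),\qquad v=\Pi_+v+O(h^\infty).
\]

\emph{Step 3: the critical points.}
Take local coordinates $x_1=w_3$, $x_2$ centered at this point, and self-adjoint Toeplitz operators $X_1=hL_3$, $X_2$ with these symbols. Put $e^2=\|X_1v\|^2+\|X_2v\|^2$. The uncertainty principle gives $e^2\ge ch$. Also
\[
\tfrac ih[T,X_j]v=\sum_lA_{jl}X_lv+o(e),
\]
where the invertible matrix $A$ is the linearized Hamilton field. The commutators of $T$ with $X_j$ and with $X_jX_l$ have expectation $O(h^\infty)$ in $v$. It follows that
\begin{equation}\label{eq:virial}
\br{X_1v,v}=o(e),\qquad A\Sigma+\Sigma A^T=0,
\end{equation}
where $\Sigma$ is any limit of the matrices $e^{-2}\operatorname{Re}\br{X_jv,X_lv}$. The matrix $\Sigma$ is positive semidefinite of trace one. At a saddle this contradicts \eqref{eq:virial}. At an extremum it forces $\Sigma$ to be definite, so that $\|X_1v\|\ge ce$.

Assume, as we may, that the extremum is a minimum with value zero. On vectors $v'$ microsupported there, $\br{Tv',v'}+Ch\|v'\|^2$ is comparable to $\sum\|X_jv'\|^2+h\|v'\|^2$, modulo $O(h^\infty)$. Taking $v'=v$ gives $E=O(e^2)$. Taking $v'=X_1v$, for which $(T-E)v'=O(he)$, gives $\|X_1^2v\|\le Ce^2$. By H\"older's inequality,
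\[
c^2e^2\le\|X_1v\|^2\le\br{|X_1|v,v}^{2/3}\|X_1^2v\|^{2/3},
\]
so $\br{|X_1|v,v}\ge c'e$. But $\br{|X_1|v,v}=\br{X_1v,v}+O(h^\infty)$, which contradicts \eqref{eq:virial}. \qed

\subsection{Proof of part c)}

Near $(y,y)$ the kernel of $-\Lambda^\#$ is $(2\pi)^{-1}|\omega-\omega'|^{-3}$ plus a smooth function, off the diagonal. Hence the leading term of $H_m$ at $y$ is a non-zero multiple of $d^{-3-|m|}\cos m\vartheta$ or $d^{-3-|m|}\sin m\vartheta$, where $\vartheta$ is the longitude. The $\vartheta$-derivatives of order at most $2n$ give c) in a punctured neighborhood of $y$. This neighborhood can be kept fixed under small smoothing perturbations.

On its complement we use general position. Conjugating $\Lambda^\#$ by $e^{X'}$, with $X'$ real, skew-adjoint and smoothing, preserves a) and b). To first order it changes $H_m$ by $[\Lambda^\#,X']\ell_m$. Fix $\omega\ne y$. The distributions $\ell_m$, $\Lambda^\#\ell_m$ and the derivatives of $\delta_\omega$ are linearly independent. Choose $g$ annihilated by all $\ell_m$ and $\Lambda^\#\ell_m$, with a given $p_0$-jet at $\omega$. Choose $g'$ with $\ell_m(g')=0$ and $(\Lambda^\#\ell_m)(g')=\delta_{mm_0}$. For $X'=g\otimes g'-g'\otimes g$, the first order change of $H_m$ is $-\delta_{mm_0}g$.

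By compactness, a finite-dimensional family of $X'$ makes the map to the $p_0$-jets of $(H_m)_{|m|\le n}$ a submersion at every $\omega$ in the complement. For large $p_0$, the matrices of deficient rank have codimension greater than two. By Sard's theorem they are avoided for almost every small $X'$. \qed

\section{Scatterers near the boundary}\label{sec:scat}

From now on $|m|\le n$, $p=p_0+2$ and $Z=-\partial_t$. A \emph{solution} is a solution of $L_{q_0}u=0$. When an operator acts on $u\otimes u'$, a prime indicates that it acts on the second factor.

\subsection{The background}

We first move $R$ into the interior. Given $\phi\in C^\infty(\Sp)$, Borel's lemma gives $u\in C^\infty(\overline\B)$ with Cauchy data $(0,-\phi)$ and $L_{q_0}u$ flat at $\Sp$. By Green's formula, $P_{q_0}^*L_{q_0}u=\phi$. So $P_{q_0}^*$ maps the flat functions onto $C^\infty(\Sp)$. Completed tensor products of surjections of nuclear Fr\'echet spaces are surjective. Hence $R=P_{q_0}^*\calR P_{q_0}$ for a real symmetric smooth kernel $\calR$ that is flat at the boundary in each variable.

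Let $K_0$ be a large power of two. Let $\calR_*=\chi(K_0t)\calR\chi(K_0t)$, where $\chi$ is smooth, vanishes on $[0,6]$ and equals one on $[7,\infty)$. We set
\[
G=G_{q_0}-G_{q_0}\calR_*G_{q_0},\qquad P=P_{q_0}-G_{q_0}\calR_*P_{q_0},\qquad
\Lambda=\Lambda_{q_0}+P_{q_0}^*\calR_*P_{q_0}.
\]
In the collar $t<6/K_0$, $G$ is a fundamental solution vanishing on $\Sp$, and $Pf$ is a solution with Cauchy data $(f,\Lambda f)$. The kernel of $\Lambda-\Lambda^\#$ is $O(K_0^{-\infty})$ in $C^\infty$. So Proposition \ref{prop:model} b), c) hold for $\Lambda$, and we now put $H_m=-\Lambda\ell_m$. All estimates in this subsection are uniform in $K_0$.

Write $P_tf=(Pf)(e^{-t}\cdot)$. We use the following standard facts, for small $t$:
\begin{equation}\label{eq:standard}
\begin{gathered}
t^MZ^lP_t\ \text{ is bounded in }\Psi^{l-M}_{1,0},\qquad
Z^lP_t-\Lambda^le^{-t\Lambda}\ \text{ is bounded in }\Psi^{l-1}_{1,0},\\
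|\partial^aG(x,x')|\le C_a|x-x'|^{-1-|a|}.
\end{gathered}
\end{equation}
Let $\phi_j$ be a real orthonormal eigenbasis of $\Lambda$, with eigenvalues $\sigma_j$, and let $u_j=P\phi_j$.

\begin{lemma}\label{lem:wkb}
Given $M$ and $l$, there is a polynomial $U(t)=1+\sum_{i\ge1}t^iU_i$, with $U_i\in\Psi^0$ smoothing near $y$, such that the derivatives of order at most $l$ of $u_j-e^{-t\sigma_j}U(t)\phi_j$ are $O(\min(t,\br{\sigma_j}^{-1})^M)$.
\end{lemma}

\begin{proof}
Let $\Lambda(t)$ be the Dirichlet to Neumann operator of the potential $e^{-2t}q_0(e^{-t}x)$. Then $S(t)=(\partial_t+\Lambda(t))P_t$ is smoothing. Solve
\[
U'=[U,\Lambda]+(\Lambda-\Lambda(t))U+S(t)e^{t\Lambda},\qquad U(0)=1,
\]
in formal power series. The coefficients have the stated properties, since $\Lambda-\Lambda(t)$ has order $-1$ and is smoothing near $y$. Truncate at degree $M'$. Then $\partial_t+\Lambda(t)$ maps the difference in the statement to $O\big(t^{M'}(\br{\sigma_j}^\nu e^{-t\sigma_j}+\br{\sigma_j}^{-\infty})\big)$ in $H^\nu$, and similarly for the $t$-derivatives. The forward evolution of $\partial_t+\Lambda(t)$ is bounded on $H^\nu$. Duhamel's formula gives the result for large $M'$.
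\end{proof}

It follows that, for all $N$ and $M$,
\begin{equation}\label{eq:filter}
|\Omega^aZ^l(Z-\sigma_j)^Nu_j|\le C_{a,l,N,M}\br{\sigma_j}^{|a|+l+2}\big(e^{-t\sigma_j}+\br{\sigma_j}^{-M}\big).
\end{equation}
Note that the power of $\br{\sigma_j}$ in front does not depend on $N$. It also follows that
\begin{equation}\label{eq:neary}
u_j=e^{-t\sigma_j}\phi_j+O(\br{\sigma_j}^{-\infty})\quad\text{in $C^\infty$ near }y.
\end{equation}

Fix a large $k_0$, independent of $K_0$. The \emph{block} $E_{k_0}$ is spanned by the $\phi_j$ with $\sigma_j<k_0+\frac12$. For $k>k_0$, the block $E_k$ is spanned by those with $|\sigma_j-k|\le\frac14$. We write $\Pi_k$ for the projection onto $E_k$ and $\Lambda_k=\Lambda|_{E_k}$.

\subsection{Scales and constants}

A \emph{scale} is a power of two that is at least $K_0$. Let $s:[1,\infty)\to\N$ be non-decreasing and unbounded, with $s(\tau^2)\le s(\tau)+1$. Put
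\[
\alpha_\tau=\exp\Big(-\int_1^\tau s(\tau')\frac{d\tau'}{\tau'}\Big),\qquad\text{so that}\quad
\tau^{-s(\tau)}\le\alpha_\tau\le\tau^{2-s(\tau)}.
\]
The letter $s$ alone denotes the value of this function at the scale being considered. Constants $C$ depend only on the data of Proposition \ref{prop:model}. Constants $C_s$ may also depend on the number $s$. Neither depends on the function $s(\cdot)$ or on $K_0$.

The proof uses finitely many conditions of the form ``$K$ is large in terms of $s$'', such as $C_s\le\log K$. We choose $s(\cdot)$ to grow so slowly that they hold, with $s=s(K)+2$, for all large $K$. Then we choose $K_0$ large. In particular $C_s$ can be absorbed in a factor $K^C$, and $K^C$ can be absorbed in an arbitrarily small fixed power of $\alpha_K^{-1}$.

\subsection{Small scatterers}

The \emph{layer} of scale $K$ is $\{2/3\le Kt<4/3\}$. A \emph{local form} in this layer is an expression
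\[
B(u,u')=\sum_{|a|,|b|\le\kappa}K^{-|a|-|b|}\int\partial^au\,\partial^bu'\,d\nu_{ab},
\]
where the $\nu_{ab}=\nu_{ba}$ are real measures in the layer. Its \emph{size} $|B|$ is the sum of their total variations. The integer $\kappa=\kappa(s)$ will be fixed in Subsection \ref{sec:potential}.

Let $r_K=K^{-1-1/\kappa}$. Choose a finite set $X_K$, containing $y_K=e^{-1/K}y$, such that the balls of radius $2r_K$ about its points are disjoint and lie in the layer, and every point of the layer is within $Cr_K$ of $X_K$. Partition the layer into cells according to the nearest point of $X_K$. Define $B_x$ by restricting the measures to the cell of $x$ and replacing $u,u'$ by their Taylor polynomials at $x$ of degree $\kappa'=12s\kappa$.

We regard $B_x$ as a bilinear form on the solutions in the ball of radius $r_K$ about $x$, with the supremum norm. Interior estimates and Taylor's formula give $\|B_x\|\le K^C|B|$ and
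\begin{equation}\label{eq:discrete}
\sum_{x\in X_K}B_x(u,u')=B(u,u')+O(K^{-10s}),
\end{equation}
provided that $|B|\le1$ and that $u,u'$ are solutions bounded by $K^C$ within distance $c/K$ of the support of $B$.

A small potential $v_x$ supported in the same ball has a scattering form
\[
T_x(u,u')=\int u'\,v_x(1+Gv_x)^{-1}u.
\]

\begin{proposition}\label{prop:small}
Let $|B|\le K^{-2s/3}$. There are real smooth potentials $v_x$, $x\in X_K$, supported in these balls and depending continuously on the $\nu_{ab}$, such that
\[
\|T_x-B_x\|\le K^{-10s},\qquad \|v_x\|_{C^j}\le K^{-s/5+3j+7}\quad(j\le s).
\]
\end{proposition}

The proof is in Appendix \ref{app:small}.

\subsection{The interior}

Large potentials can imitate any non-local response. Results in this spirit are known for conductivities and for networks \cite{CS,MS}. We need the following version, proved in Appendix \ref{app:large}.

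\begin{proposition}\label{prop:large}
Let $r<r_1<r_2<1$ and $\eta>0$. Let $\calD_c$ be a continuous family, with $c$ in a compact subset of a Euclidean space, of real symmetric smooth functions on $\{r_1<|x|\le1\}^2$. Assume that $\calD_c$ is a solution in each variable and vanishes for $x\in\Sp$. Then there is a continuous family of admissible potentials $q_c$, equal to $V$ for $|x|\le r$ and to $q_0$ for $|x|\ge r_1$, such that
\[
|G_{q_c}-G_{q_0}-\calD_c|\le\eta\qquad\text{for }|x|,|x'|\ge r_2.
\]
\end{proposition}

Let $K_1$ be the power of two with $K_0\log K_0\le K_1<2K_0\log K_0$. The blocks with $k\le K_1$ are \emph{low}, and the others are \emph{high}. Let $t_0=4/K_0$. For $\phi_i$ in a low block define
\[
\psi_i(u)=e^{t_0\sigma_i}\br{U(t_0)^{-1}u|_{t=t_0},\phi_i}.
\]
These functionals have norm at most $K_0^C$. By Lemma \ref{lem:wkb} with $M=20s$, $\psi_i(u_j)=\delta_{ij}+O(K_0^{-10s})$ for all $j$.

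Our first unknown is a family $c=(c_k)$ of real symmetric operators on the low blocks, with
\begin{equation}\label{eq:c}
\|c_k\|\le\alpha_{K_0}^{1.9}.
\end{equation}
Put $\calC=\sum c_{ij}\psi_i\otimes\psi_j$. We apply Proposition \ref{prop:large} to $\calD_c=G-G\calC G-G_{q_0}$, with $r_1=e^{-4/K_0}$ and $r_2=e^{-3/K_0}$. The error $\mathcal E=G_{q_c}-G+G\calC G$ is a solution in each variable and vanishes on $\Sp$. If $\chi_0=1$ for $t\le2/K_0$ and $\chi_0$ is supported in $t<3/K_0$, then $GL_{q_0}(\chi_0u)=\chi_0u$ for every such solution $u$. Thus, for small $\eta$,
\begin{equation}\label{eq:T0}
G_{q_c}=G-GT_0G\quad\text{for }t,t'<2/K_0,\qquad
T_0=\calC-(L_{q_0}\chi_0\otimes L_{q_0}\chi_0)\mathcal E=\calC+O(K_0^{-10s}).
\end{equation}
Here $T_0$ is a form on solutions in the shell $2\le K_0t\le5$. We treat it as one more scatterer, with index $0$ and scale $K_0$. Taking normal derivatives in \eqref{eq:T0} gives $P_{q_c}=P-GT_0P$ in the collar and $\Lambda_{q_c}=\Lambda+P^*T_0P$.

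\subsection{Multiple scattering}

Suppose that each layer carries a local form of size at most $\alpha_KK^C$. Put
\begin{equation}\label{eq:q}
q=q_c+\sum_K\sum_{x\in X_K}v_x.
\end{equation}
Since $s(K)\to\infty$, the sum converges in $C^\infty(\overline\B)$. It is small, so $q$ is admissible and the Born series about $q_c$ converges absolutely. Insert \eqref{eq:T0} in this series and group consecutive factors $v_x$ with the same $x$. This gives the classical Foldy-Lax expansion
\begin{equation}\label{eq:FL}
\Lambda_q=\Lambda+P^*T(1+G'T)^{-1}P.
\end{equation}
Here $T=\bigoplus T_x$ includes $T_0$, and $G'$ equals $G$ between different scatterers and $0$ from a scatterer to itself. For $\tau$ in the convex hull of the spectrum of $\Lambda_k$ we also put
\[
G_{k,\tau}=G'+P(\Lambda-\tau)^{-1}(1-\Pi_k)P^*.
\]
Between scatterers of scales $K$ and $K'$, the kernels $G'$, $G_{k,\tau}$ and $\partial_\tau G_{k,\tau}$ are bounded by $(KK')^C$, uniformly in $k$. Also $\#X_K\le K^C$. We call the terms of the Neumann series of $T(1+G'T)^{-1}$ or $T(1+G_{k,\tau}T)^{-1}$ \emph{chains}. In a sum of chains, each scatterer of scale $K$ contributes a factor $\alpha_KK^C$, or a correspondingly smaller factor if only a smaller part of its form is used. In particular $\|\Lambda_q-\Lambda\|\le\alpha_{K_0}K_0^C$.

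\section{Construction of the potential}\label{sec:constr}

We define four families of local forms, $B^1,\dots,B^4$. The letters $J,K,\lambda$ denote scales, and $N_K=100\,s(K)$.

\subsection{The sources and their fields}

For each scale $J$ put $N=N_J$ and
\[
B^1_J(u,u')=\alpha_J\sum_m(\ell_m\otimes\ell_m)\Big(\frac{Z-Z'}J\Big)^{N}(u\otimes u')\Big|_{t=t'=1/J}.
\]
This form is supported at $y_J$. By \eqref{eq:neary}, modulo $O(\sigma_j^{-\infty})$,
\begin{equation}\label{eq:emit}
B^1_J(u_j,\cdot)=\alpha_Je^{-\sigma_j/J}\sum_m\ell_m(\phi_j)\,\mu_{J,m}(\sigma_j),\qquad
\mu_{J,m}(\sigma)(u)=\ell_m\Big(\frac{Z-\sigma}J\Big)^Nu\Big|_{t=1/J}.
\end{equation}
The field of the distribution $\mu_{J,m}(\sigma)$ is, to high accuracy, a polynomial in $\sigma$. Define
\[
h^{(i)}=\binom Ni\ell_m'Z'^iG(\cdot,x')+P\sum_{l<i}\binom Nl(-\Lambda)^{i-1-l}(Z^lP_{t'})^*\ell_m,
\]
where $\ell_m'$ and $Z'$ act on $x'=e^{-t'}\omega'$, and
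\[
h_{J,m}(\sigma)=J^{-N}\sum_{i=0}^N(-\sigma)^{N-i}h^{(i)}\big|_{t'=1/J}.
\]

\begin{lemma}\label{lem:field}
If $\sigma$ is an eigenvalue of $\Lambda_k$ and $k\le J^2$, then $G_{k,\sigma}\mu_{J,m}(\sigma)=h_{J,m}(\sigma)+O(J^{-N+C})$. At the scatterer $y_J$ itself, the terms of $h_{J,m}$ that contain $G$ are to be omitted.
\end{lemma}

\begin{proof}
Write $\mu=\mu_{J,m}$. By definition $h_{J,m}(\sigma)=G\mu(\sigma)+Pb$, where
\[
\br{b,\phi_j}=\frac{\mu(\sigma)(u_j)-\mu(\sigma_j)(u_j)}{\sigma_j-\sigma}.
\]
Outside $E_k$, this differs from the coefficient of $(\Lambda-\sigma)^{-1}(1-\Pi_k)P^*\mu(\sigma)$ by $\mu(\sigma_j)(u_j)/(\sigma_j-\sigma)$. By \eqref{eq:filter}, these differences are the coefficients of a function that is $O(J^{-N+C})$ in $H^2$. In $E_k$ the quotient itself is $O(J^{-N+C})$, as we see by expanding $(Z-\sigma)^N$ in powers of $Z-\sigma_j$.
\end{proof}

Let $D=t+t'+d$. By \eqref{eq:standard}, where $d\ge t$ or $t\ge2t'$, the derivatives in $(t,t',\omega)$ satisfy
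\begin{equation}\label{eq:hi}
|\partial^ah^{(i)}|\le C_{s,a}D^{-1-|m|-i-|a|}.
\end{equation}
The kernel $G$ vanishes for $t=0$ and for $t'=0$, and $\partial_{t'}G|_{t'=0}=P$. Also $P_t=1-t\Lambda+\cdots$. So for $\omega\ne y$ the first Taylor terms at $t=t'=0$ are
\begin{equation}\label{eq:taylor}
h^{(0)}=tt'H_m+\cdots,\qquad h^{(1)}=(t'-(N-1)t)H_m+\cdots,\qquad h^{(2)}=-(N-1)H_m+\cdots.
\end{equation}

These fields are scattered again by the deeper layers, which we have to take into account. Given $K$, call a scatterer \emph{deep} if its scale is at most $K^{0.85}$. Let $T^\flat$ be the part of $T$ formed by the deep scatterers, and put
\begin{gather*}
G^\flat(\sigma)=G'-\sum_{i<N_K}\sigma^{-i-1}P\Lambda^iP^*,\qquad
\calT(\sigma)=T^\flat(1+G^\flat(\sigma)T^\flat)^{-1},\\
h^K_{J,m}(\sigma)=h_{J,m}(\sigma)-G^\flat(\sigma)\calT(\sigma)h_{J,m}(\sigma),\qquad
H^K_m=H_m-P^*\calT(\infty)P\ell_m.
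\end{gather*}
Let $|\sigma|\ge K^{0.85}$. If one end of $G^\flat-G'$ is at a deep scatterer of scale $K'$, then this kernel is $O(C_sK'^2/|\sigma|)$. So $\calT$ is holomorphic in this region. The norms of its entries, multiplied by any fixed power of the scales of their ends, have sum at most $\alpha_{K_0}K_0^C$. In the same sense $\calT(\sigma)-\calT(\infty)=O(C_s/|\sigma|)$.

If $\sigma$ is an eigenvalue of $\Lambda_k$ and $k\ge K^{0.9}$, then
\begin{equation}\label{eq:flat}
G_{k,\sigma}=G^\flat(\sigma)+O(K^{-4s})\quad\text{when one end is deep}.
\end{equation}
Indeed, the difference is $PA(\Lambda/\sigma)^{N_K}P^*$, with $A$ a bounded function of $\Lambda$, and $(K^{0.85}/k)^{N_K}\le K^{-5s}$.

The difference $H^K_m-H_m$ is $O(\alpha_{K_0}K_0^C)$ in $C^{p_0}$. By Proposition \ref{prop:model} c), the Moore-Penrose inverse provides operators
\begin{equation}\label{eq:D}
D_m=\sum_{|a|\le p_0}b_{m,a}(\omega)\,d^{3+|m|+|a|}\Omega^a,\qquad |b_{m,a}|\le C,\qquad D_mH^K_{m'}=\delta_{mm'}.
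\end{equation}
They depend on $K$, and continuously on the deep scatterers.

For a function $h$ carrying the index $m$, and for $t=1/K$, $d\ge1/K$, put
\[
|h|_l=K^2\max_{|a|\le p_0}d^{3+|m|+|a|}\,|\Omega^a(Z/K)^lh|.
\]

\begin{lemma}\label{lem:far}
Let $J,K\in[\lambda^{0.99},\lambda^{1.1}]$, and let $\theta$ be the largest ratio of two of the numbers $J,K,\lambda$. For complex $\sigma$ with $\lambda/4\le|\sigma|\le4\lambda$, and $l\le N_K+p$,
\begin{equation}\label{eq:crude}
|h^K_{J,m}(\sigma)|_l\le C_s\theta^C\br{\lambda/J}^{N_J}\times
\begin{cases}1,&l<p,\\ (Kd)^{1-p},&l\ge p,\end{cases}
\end{equation}
and
\begin{equation}\label{eq:fine}
\Big|h^K_{J,m}(\sigma)-\sigma^{-2}\Big(\frac\sigma J\Big)^{N_J}\Big(\frac\sigma J+N_J-1\Big)(\sigma t-1)H^K_m\Big|_l\le\frac{C_{s,\theta}}{Kd}.
\end{equation}
\end{lemma}

\begin{proof}
Put $N=N_J$, and consider $h_{J,m}$ first. For $i\ge2$, \eqref{eq:hi} and $JD\ge1$ give $J^{-i}|h^{(i)}|_l\le C_s\theta^2(Kd)^{-l}$. For $i=0$ and $i=1$, the vanishing noted above yields a factor $tt'/d^2$ or $(t+t')/d$. When $l\ge1$, only the factor $t'/d$ for $i=0$ remains. This proves \eqref{eq:crude} for $h_{J,m}$. Taylor's formula and \eqref{eq:taylor} give \eqref{eq:fine} for $h_{J,m}$ and $H_m$, because
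\[
\sigma^2tt'-\sigma\big(t'-(N-1)t\big)-(N-1)=(\sigma t'+N-1)(\sigma t-1).
\]

Now let $z$ be a point of a deep scatterer of scale $K'$. Then
\begin{align*}
h_{J,m}(\sigma)(z)&=(\sigma/J)^N\Big[\big(J^{-1}+(N-1)\sigma^{-1}\big)P\ell_m(z)+O\big(C_sK'^C(J^{-1}+\lambda^{-1})^2\big)\Big],\\
G^\flat(\sigma)(x,z)&=(t-\sigma^{-1})P(z,\omega)+O\big(C_sK'^C(K^{-1}+\lambda^{-1})^2\big).
\end{align*}
The second remainder keeps its bound under $\Omega^a(Z/K)^l$, $|a|\le p_0$. For $l\ge p$ it is $O(C_sK'^CK^{-p})$. The powers of $K'$ are absorbed by $\calT(\sigma)=\calT(\infty)+O(C_s/\lambda)$. Since $d\le\pi$, this proves both estimates for $h^K_{J,m}-h_{J,m}$ and $H^K_m-H_m$.
\end{proof}

\subsection{Cancelling the interaction of the sources}

Let $J\le J'\le J^2$. The function
\[
\Sigma(\sigma)=\mu_{J',m'}(\sigma)\big(h^J_{J,m}(\sigma)\big)
\]
is holomorphic for $|\sigma|\ge J^{0.85}$, with a pole at infinity. If $J=J'$ we omit the direct term, as in Lemma \ref{lem:field}. Let $S^{mm'}_{JJ'}$ be the polynomial part of its Laurent series.

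The contribution of $h_{J,m}$ to $\Sigma$ is already a polynomial. By \eqref{eq:hi},
\begin{equation}\label{eq:deepsmall}
h_{J,m}(\sigma)=O(J^{-10s+C})\quad\text{at scales $\le J^{0.85}$, for }|\sigma|\le4J^{0.9}.
\end{equation}
So the contribution of the deep scatterers to $\Sigma$ is $O(J^{-9s})$ for $J^{0.85}\le|\sigma|\le4J^{0.9}$. By Cauchy's formula, its polynomial part is $O(J^{-9s})$ for $|\sigma|\le2J^{0.9}$, and its remaining part is $O(J^{-9s})$ for $|\sigma|\ge2J^{0.85}$. Therefore
\begin{equation}\label{eq:S}
S^{mm'}_{JJ'}(\sigma)=O(J^{-9s})+
\begin{cases}
\mu_{J',m'}(\sigma)(h_{J,m}(\sigma)),&|\sigma|\le2J^{0.9},\\
\mu_{J',m'}(\sigma)(h^J_{J,m}(\sigma)),&|\sigma|\ge2J^{0.85}.
\end{cases}
\end{equation}
We let $B^2_{JJ'}$ be the symmetric part of the form
\[
(2-\delta_{JJ'})\,\alpha_J\alpha_{J'}\sum_{m,m'}\ell_m\big(S^{mm'}_{JJ'}(Z)u\big)\,\ell_{m'}(u')\Big|_{t=(1/J+1/J')/2}.
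\]
Cauchy's estimates on the circle $|\sigma|=J$ show that its size is at most $\alpha_J^2J^C$.

\subsection{The controls}

Take $\varphi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\varphi(2^j\sigma)=1$ for $\sigma>0$, and put $\varphi_K=\varphi(\Lambda/K)$. Define
\[
\|g\|_{K,m}=\alpha_K^{-5/2}\big\|(K^{-1}+d)^{3+|m|}g\big\|_{L^2(\Sp)},\qquad
\|f\|=\sup_{K,m}\|\varphi_Kf_m\|_{K,m}.
\]
Our second unknown is a family $f=(f_m)_{|m|\le n}$ of real functions such that
\begin{equation}\label{eq:f}
\|f\|\le1,\qquad \br{f_m,\phi_j}=0\ \text{ for }\sigma_j<K_1/2.
\end{equation}
If $\psi\in C_c^\infty(0,\infty)$ and $A\in\Psi^0_{1,0}$, the kernel of $\psi(\Lambda/K)A$ is $O(K^2\br{K\operatorname{dist}}^{-M})$ for all $M$. By Schur's test,
\begin{equation}\label{eq:schur}
\psi(\Lambda/K)A\ \text{ is bounded for }\|\cdot\|_{K,m},
\end{equation}
with a bound that depends on finitely many seminorms of $\psi$ and $A$.

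For $K\ge K_1/2$ put
\begin{gather*}
\gamma_J(\sigma)=\Big(\frac\sigma J\Big)^{N_J}\Big(\frac\sigma J+N_J-1\Big)e^{-\sigma/J},\qquad
\beta_{KJ}(\sigma)=\frac{\alpha_J}{\sigma^2}\Big(\frac\sigma K\Big)^p\gamma_K(\sigma)\gamma_J(\sigma),\\
\beta_K=\sum_{J\ge K_0}\beta_{KJ},\qquad g_{K,m}=\beta_K(\Lambda)^{-1}\varphi_Kf_m.
\end{gather*}
The function $\tau\mapsto K^2\alpha_K^{-1}\beta_K(K\tau)$ lies in a bounded subset of $C^\infty(0,\infty)$ that depends only on $s$. It is at least $1/C_s$ on $[\frac12,2]$, since all its terms are positive. By \eqref{eq:schur},
\begin{equation}\label{eq:g}
\big\|(K^{-1}+d)^{3+|m|}g_{K,m}\big\|_{L^2}\le C_sK^2\alpha_K^{3/2}.
\end{equation}

Let $\rho=\rho(s)$ be a large power of two. Write $g_{K,m}=g^+_{K,m}+g^-_{K,m}$, where $g^+_{K,m}$ is the restriction to $\{d\ge\rho/K\}$. For the part $g^+$ we use the form
\[
B^3_K(u,u')=-\sum_m\int_{\Sp}g^+_{K,m}\Big(\frac{Z-Z'}K\Big)^{N_K}
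\Big[\Big(\frac ZK\Big)^pD'_m+D_m\Big(\frac{Z'}K\Big)^p\Big](u\otimes u')\,d\omega,
\]
evaluated at $t=t'=1/K$ and $\omega=\omega'$. Its size is at most $\alpha_K^{3/2}K^C$.

The part $g^-$ is so close to $y$ that it can be produced directly. Put $t_K=128\rho/K$, which is at most $1/K_0$. Let $\pi_K$ be a real polynomial and $l_0$ an integer, both chosen below. Let $u^{[l_0]}$ be the Taylor polynomial of $u$ of degree $l_0$ at $e^{-t_K}y$. Put
\begin{gather*}
\nu_{K,m}(u)=\int_{\Sp}g^-_{K,m}(\omega)\,u^{[l_0]}(e^{-t_K}\omega)\,d\omega,\\
B^4_K(u,u')=\frac{\alpha_K}{K^2}\sum_m\ell_m\big(\pi_K(Z/K)u\big)\big|_{t=t_K}\,\nu_{K,m}(u')+(u\leftrightarrow u').
\end{gather*}

The effect of these forms on the spectrum will be expressed by the functions with coefficients
\begin{align*}
\br{F^{KJ}_m,\phi_j}&=-\alpha_Je^{-\sigma_j/J}B^3_K\big(u_j,h^K_{J,m}(\sigma_j)\big),\\
\br{F^K_m,\phi_j}&=\alpha_KK^{-2}\pi_K(\sigma_j/K)e^{-t_K\sigma_j}\nu_{K,m}(u_j).
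\end{align*}
Only the coefficients that enter the following sum are needed:
\begin{equation}\label{eq:F}
F_m=\sum_{\lambda\ge K_1}\varphi_\lambda\Big(\sum_{K,J}F^{KJ}_m+\sum_KF^K_m\Big),\qquad J,K\in[\lambda^{0.99},\lambda^{1.1}].
\end{equation}

\begin{proposition}\label{prop:control}
One can choose $\rho$, $l_0$ and $\pi_K$, independently of $(c,f)$, so that
\[
e=F-\sum_{\lambda\ge K_1}\varphi_\lambda f\qquad\text{satisfies}\qquad\|e\|\le\tfrac12.
\]
The numbers $\rho$ and $l_0$, and the degree and coefficients of $\pi_K$, are bounded in terms of $s$. In particular $|B^4_K|\le\alpha_K^{5/2}K^C$.
\end{proposition}

\begin{proof}
By \eqref{eq:schur} it suffices to make the term of $e_m$ with index $\lambda$ smaller, in the norm $\|\cdot\|_{\lambda,m}$, than a given number $\eta(s)$. The values of $s$ at the scales involved differ by at most one. With $K$ in the range of \eqref{eq:F},
\[
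\varphi_\lambda f_m=\sum_K\sum_{J\ge K_0}\varphi_\lambda\beta_{KJ}(\Lambda)(g^+_{K,m}+g^-_{K,m}).
\]

\emph{Step 1: scales that are far apart.}
Expand the power of $Z-Z'$ in $B^3_K$, and expand $h^K_{J,m}(\sigma)$ in its Laurent series in $\sigma/\lambda$. By \eqref{eq:crude} and \eqref{eq:D}, this writes $\varphi_\lambda F^{KJ}_m$ as a geometrically convergent sum of terms
\[
\psi(\Lambda/\lambda)e^{-\Lambda/J}\big(K^{-|a|-l}\Omega^aZ^lP_{1/K}\big)^*w.
\]
Here $\psi$ is supported in $[\frac12,2]$, $w$ is supported in $\{d\ge\rho/K\}$, and
\[
d^{3+|m|}|w|\le C_s\theta^C\br{\lambda/J}^{N_J}K^{-2}\sum_{m'}d^{3+|m'|}|g_{K,m'}|.
\]
In the terms where $D_{m'}$ falls on $u_j$, the field is differentiated at least $p$ times in $t$. For these the bound has the further factor $(Kd)^{p_0}(Kd)^{1-p}\le1/\rho$.

By \eqref{eq:standard}, \eqref{eq:schur} and \eqref{eq:g}, with $M=10s$,
\[
\|\varphi_\lambda F^{KJ}_m\|_{\lambda,m}\le C_s\theta^C\,\frac{\alpha_K^{3/2}\alpha_J}{\alpha_\lambda^{5/2}}\,\br{\lambda/J}^{-M}\br{\lambda/K}^{-M}\le\frac{C_s}\theta.
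\]
The functions $\varphi_\lambda\beta_{KJ}(\Lambda)g^\pm_{K,m}$ are also bounded by $C_s/\theta$, for all $J$. These bounds do not depend on $\rho$. There are $O(\log2\theta)$ pairs $(K,J)$ with a given $\theta$. So we can fix $\theta_0(s)$ such that all these terms with $\theta>\theta_0$ contribute at most $\eta/4$.

\emph{Step 2: comparable scales, away from $y$.}
Let $\theta\le\theta_0$. At a cost $C_{s,\theta_0}/\rho$, the same argument allows us to drop the terms where $D_{m'}$ falls on $u_j$, and to replace $h^K_{J,m}$ by its leading term in \eqref{eq:fine}. At a cost $C_{s,\theta_0}/K$, \eqref{eq:standard} allows us to replace $Z^lu_j$ by $\sigma_j^le^{-t\sigma_j}\phi_j$. Now $D_{m'}H^K_m=\delta_{mm'}$, and
\[
(\sigma-Z)^N(\sigma t-1)=\sigma^N(\sigma t+N-1).
\]
So what remains of $\varphi_\lambda F^{KJ}_m$ is exactly $\varphi_\lambda\beta_{KJ}(\Lambda)g^+_{K,m}$. We fix $\rho$ so that the total cost is at most $\eta/4$.

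\emph{Step 3: the part near $y$.}
Take $\zeta\in C_c^\infty(0,\infty)$ equal to one on $[1/(2\theta_0),2\theta_0]$, a finite sum of dyadic dilates of $\varphi$. By Step 1 we may replace $\beta_K(\Lambda)g^-_{K,m}$ by $\zeta(\Lambda/K)\beta_K(\Lambda)g^-_{K,m}$. Laguerre expansions converge in the Schwartz space of $[0,\infty)$, uniformly on bounded sets. So there is a polynomial $\pi_K$, with degree and coefficients bounded in terms of $s$, such that $\pi_K(\tau)e^{-256\rho\tau}$ approximates $K^2\alpha_K^{-1}\zeta(\tau)\beta_K(K\tau)$ as well as we wish in a given Schwartz seminorm. By \eqref{eq:schur} and \eqref{eq:g}, we may then replace $\zeta(\Lambda/K)\beta_K(\Lambda)g^-_{K,m}$ by
\[
\alpha_KK^{-2}\pi_K(\Lambda/K)e^{-2t_K\Lambda}g^-_{K,m},
\]
at a total cost $\eta/4$.

By \eqref{eq:neary}, this function equals $F^K_m$, up to $O(\lambda^{-\infty})$ and up to the error of the Taylor approximation. Solutions are harmonic near $y$. By Poisson's formula, $u\mapsto\int g^-_{K,m}(u-u^{[l_0]})$ is given by a measure of mass at most $C2^{-l_0}\|g^-_{K,m}\|_{L^1}$ on the sphere of radius $t_K/2$ about $e^{-t_K}y$. For $z$ on that sphere, and $\theta=\max(K/\lambda,\lambda/K)$, we have
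\begin{gather*}
\|g^-_{K,m}\|_{L^1}\le C_sK^{4+|m|}\alpha_K^{3/2},\\
\big\|\varphi_\lambda\pi_K(\Lambda/K)e^{-t_K\Lambda}P^*\delta_z\big\|_{\lambda,m}\le C_s\theta^C\br{\lambda/K}^{-M}K^{-2-|m|}\alpha_\lambda^{-5/2}.
\end{gather*}
Here $C_s$ includes the dependence on $\rho$ and $\pi_K$. The Taylor error, summed over $K$, is therefore at most $C_s2^{-l_0}$. We choose $l_0$ last.
\end{proof}

\subsection{The potential}\label{sec:potential}

Each of the forms $B^1,\dots,B^4$ is supported in one layer. The orders of the forms in a layer are bounded in terms of its value of $s$, and we let $\kappa(s)$ be such a bound. There is no circularity here. The preceding estimates use the deep scatterers only through the bounds $\|T_x\|\le\alpha_KK^C$ and $\#X_K\le K^C$, in which $C$ does not depend on $\kappa$.

Given $(c,f)$ satisfying \eqref{eq:c} and \eqref{eq:f}, we proceed by induction on the scale. The forms in the layer of scale $K$ depend only on $f$ and on scatterers of scale at most $K^{0.85}$. Their sum has size at most $\alpha_KK^C$, and we apply Proposition \ref{prop:small} to it. Then \eqref{eq:q} defines an admissible smooth potential $q=q(c,f)$, equal to $V$ for $|x|\le r$. It depends continuously on $(c,f)$, where $f$ carries the $C^\infty$ topology.

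\section{Proofs of the main results}\label{sec:proofs}

\subsection{Reduction to the blocks}

Fix a block $E_k$. Put $\alpha=\alpha_{K_0}$ if it is low, and $\alpha=\alpha_k$ if it is high. For $\phi_i,\phi_j\in E_k$ define
\[
M_{ij}=\big\langle P^*T(1+G_{k,\sigma_j}T)^{-1}P\phi_j,\phi_i\big\rangle.
\]
We regard the expression \eqref{eq:odot} as a symmetric operator on $E_k$.

\begin{lemma}\label{lem:M}
On a low block, $M=c_k+O(\alpha^{1.95})$. On a high block,
\[
|M_{ij}-(\ell\odot F)_{ij}|\le\alpha^{1.95}|\sigma_i-\sigma_j|+\alpha^{2.55}.
\]
\end{lemma}

\begin{proof}
Write $Z-Z'=(Z-\sigma_i)-(Z'-\sigma_j)+(\sigma_i-\sigma_j)$. By \eqref{eq:filter},
\begin{equation}\label{eq:first}
B^1_K(u_i,u_j),\ B^3_K(u_i,u_j)=O(K^{-N_K+C})\qquad\text{if }k\le K^2.
\end{equation}
By Proposition \ref{prop:small} and \eqref{eq:discrete}, the chains of length one can be computed with the forms $B^1,\dots,B^4$ in place of the $T_x$. On a low block, $T_0$ contributes $c_k+O(K_0^{-9s})$. The forms $B^2$ and $B^4$, and all longer chains, contribute $O(\alpha^2K_0^C)$. This proves the first claim.

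Now let the block be high. Call a sum of terms \emph{negligible} if it is $o(\alpha^{2.55})$. By \eqref{eq:filter}, $u_i$ and $u_j$ are $O(k^{-10s})$ at all scales up to $k^{0.995}$. So we may assume that both ends of a chain have scale at least $k^{0.99}$. Among the chains of length one, those from $B^1$ and $B^3$ are negligible by \eqref{eq:first}. So is the one from $T_0$, by \eqref{eq:T0} and the choice of the $\psi_i$. There remain those from $B^2$ and $B^4$.

Consider the longer chains. Those with an interior scatterer of scale greater than $k^{0.8}$ sum to $O(\alpha^{2.78}k^C)$. Hence, for each pair of ends, we may restrict the interior scatterers to the scales below any threshold that is at least $k^{0.8}$. The sizes of $B^1,B^3,T_0,B^2,B^4$ are the powers $1,\frac32,1.9,2,\frac52$ of $\alpha_K$, up to factors $K^C$. So the only pairs of ends that are not negligible are
\[
(B^1_J,B^1_{J'})\ \text{ with }J\le J'\le J^2,\qquad\text{and}\qquad (B^1_J,B^3_K)\ \text{ with }J,K\le k^{1.1}.
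\]
The largest discarded terms are $O(\alpha^{1.1+1.485}k^C)$. Moving the limits $k^{0.99}$ and $k^{1.1}$ by bounded factors is harmless.

Insert \eqref{eq:emit} at the ends of type $B^1$, and insert \eqref{eq:neary} in the factors $\ell_m$ of $B^2$ and $B^4$. The resulting terms depend smoothly on the explicit scalars $\sigma_i,\sigma_j$ and on the parameter of $G_{k,\tau}$, with derivatives $O(\alpha^{1.98}k^C)$. At a cost $\alpha^{1.95}|\sigma_i-\sigma_j|$, we may give all of these a common value $\sigma\in\{\sigma_i,\sigma_j\}$, chosen separately in each term.

Take the ends $(B^1_J,B^1_{J'})$, with the threshold $J^{0.85}$ if $k\ge J^{0.9}$, and $k^{0.8}$ otherwise. By Lemma \ref{lem:field}, \eqref{eq:flat}, \eqref{eq:deepsmall} and \eqref{eq:S}, these chains, in both orders, sum to the symmetric part of
\[
-(2-\delta_{JJ'})\,\alpha_J\alpha_{J'}e^{-\sigma(1/J+1/J')}\sum_{m,m'}\ell_m(\phi_i)\ell_{m'}(\phi_j)S^{mm'}_{JJ'}(\sigma),
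\]
up to negligible terms. This is cancelled by $B^2_{JJ'}(u_i,u_j)$.

Take the ends $(B^1_J,B^3_K)$, with the threshold $K^{0.85}$. Here $k\ge K^{0.9}$. When $B^1_J$ acts on $u_i$ we choose $\sigma=\sigma_j$. By Lemma \ref{lem:field}, \eqref{eq:flat} and \eqref{eq:discrete}, the chains sum to
\[
-\alpha_Je^{-\sigma_j/J}\sum_m\ell_m(\phi_i)B^3_K\big(u_j,h^K_{J,m}(\sigma_j)\big)=\sum_m\ell_m(\phi_i)\br{F^{KJ}_m,\phi_j}.
\]
The opposite order gives the transposed term. In the same way $B^4_K(u_i,u_j)$ gives $(\ell\odot F^K)_{ij}$, and it is negligible for $K>k^{1.1}$. Since $\sum_{\lambda\ge K_1}\varphi_\lambda=1$ on $E_k$, the total is $(\ell\odot F)_{ij}$.
\end{proof}

Since $\|\Lambda_q-\Lambda\|$ is small, each block $E_k$ corresponds to a spectral subspace $\widetilde E_k$ of $\Lambda_q$ of the same dimension. These subspaces exhaust the spectrum.

\begin{proposition}\label{prop:blocks}
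There are real symmetric operators $Y_k$ on $E_k$, continuous in $(c,f)$, such that $\Lambda_q|_{\widetilde E_k}$ has the same eigenvalues as
\begin{align*}
&\Lambda_k+c_k+Y_k,&&\|Y_k\|\le\alpha^{1.93},&&\text{if the block is low},\\
&\Lambda_k+\ell\odot F+Y_k,&&\|Y_k\|\le\alpha^{2.53},&&\text{if the block is high}.
\end{align*}
\end{proposition}

\begin{proof}
Put $S=\Lambda_q-\Lambda$ and $\tilde\phi_j=\big(1+(\Lambda-\sigma_j)^{-1}(1-\Pi_k)S\big)^{-1}\phi_j$. By \eqref{eq:FL},
\[
(\Lambda_q-\sigma_j)\tilde\phi_j=\Pi_kS\tilde\phi_j=\sum_iM_{ij}\phi_i.
\]
The difference $\tilde\phi_j-\phi_j$ is orthogonal to $E_k$ and is $O(\alpha^{0.98})$, and $\|M\|=O(\alpha^{1.9})$. So the projections of the $\tilde\phi_j$ form a basis of $\widetilde E_k$ with Gram matrix $1+O(\alpha^{1.9})$. In this basis $\Lambda_q$ has the matrix $\Lambda_k+M+O(\alpha^{2.8})$.

On a high block put $X_{ij}=(M-\ell\odot F)_{ij}/(\sigma_j-\sigma_i)$ if $|\sigma_i-\sigma_j|\ge\alpha^{0.6}$, and $X_{ij}=0$ otherwise. On a low block put $X=0$. By Lemma \ref{lem:M}, $X=O(\alpha^{1.9})$. After the change of basis $1+X$, the matrix of $\Lambda_q$ is $A+Y'$. Here $A$ is the symmetric matrix $\Lambda_k+c_k$ or $\Lambda_k+\ell\odot F$, and $Y'$ is $O(\alpha^{1.94})$ or $O(\alpha^{2.54})$ respectively.

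The new Gram matrix is $\Theta=1+O(\alpha^{1.9})$. The matrix $\Theta^{1/2}(A+Y')\Theta^{-1/2}$ is symmetric, so it equals its symmetric part. The symmetric part of $\Theta^{1/2}A\Theta^{-1/2}$ is $A+O(k\alpha^{3.8})$, because the term linear in $\Theta-1$ is skew. This proves the estimates. Every step is continuous in $(c,f)$.
\end{proof}

\subsection{Placing the eigenvalues of a high block}

\begin{lemma}\label{lem:place}
There is $C$ with the following property. For symmetric operators $Y,Y'$ on a high block $E_k$, of norm at most $k^{-C}$, there are $f^*_m\in E_k$ such that $\Lambda_k+\ell\odot f^*+Y$ and $\Lambda_k+Y'$ have the same eigenvalues. They depend continuously on $Y$, and $\|f^*_m\|\le k^C(\|Y\|+\|Y'\|)$.
\end{lemma}

\begin{proof}
Let $A$ be a symmetric operator on $E_k$. Apply Proposition \ref{prop:model} b) to $\phi=A\phi_j$ and $\sigma=\sigma_j$, and sum over $j$. This gives
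\[
\|A\|\le k^C\Big(\|[\Lambda_k,A]\|+\sum_m\|\ell_m\circ A\|\Big).
\]
By duality, the map $(X,f^*)\mapsto[\Lambda_k,X]+\ell\odot f^*$, with $X$ skew, is onto the symmetric operators and has a right inverse of norm at most $k^C$. This map is the linearization of the equation
\[
\Lambda_k+\ell\odot f^*+Y=e^X(\Lambda_k+Y')e^{-X},
\]
whose second derivatives are $O(k)$. The contraction principle gives the result.
\end{proof}

\subsection{The end of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Lambda^\#_k$ be the operator on $E_k$ that is diagonal in the basis $\phi_j$ and has the eigenvalues of the corresponding block of $\Lambda^\#$, in the same order. Then $\Lambda^\#_k-\Lambda_k$ is $O(K_0^{-\infty})$, and also $O(k^{-\infty})$ uniformly in $K_0$. By our choice of $s(\cdot)$, its norm is at most $\alpha^3$.

Let $\calK$ be the set of pairs $(c,f)$ satisfying \eqref{eq:c} and \eqref{eq:f}. It is convex. It is compact for the $C^\infty$ topology on $f$, because $\alpha_K$ decreases rapidly. Given $(c,f)\in\calK$, take $e$ from Proposition \ref{prop:control} and $Y_k$ from Proposition \ref{prop:blocks}. On each high block apply Lemma \ref{lem:place} with $Y=Y_k$ and $Y'=\Lambda^\#_k-\Lambda_k$. Let $f^*$ be the sum of the resulting functions. Since $\|\Pi_kf^*_m\|\le k^C\alpha_k^{2.53}$, we have $\|f^*\|\le\frac12$. Therefore
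\[
(c,f)\longmapsto\Big((\Lambda^\#_k-\Lambda_k-Y_k)_{k\le K_1},\ f^*-e\Big)
\]
maps $\calK$ into itself. It is continuous on each block, hence continuous on $\calK$. By the Schauder-Tychonoff theorem it has a fixed point.

At the fixed point, $\Lambda_k+c_k+Y_k=\Lambda^\#_k$ on the low blocks. On the high blocks $\Pi_kF=\Pi_k(f+e)=\Pi_kf^*$, so $\Lambda_k+\ell\odot F+Y_k$ has the eigenvalues of $\Lambda^\#_k$. By Proposition \ref{prop:blocks}, $\Lambda_q$ has the same spectrum as $\Lambda^\#$, and hence as $\Lambda_0+Q$.
\end{proof}

\begin{proof}[Proof of the corollaries]
In Corollary \ref{cor:char}, necessity holds by definition. For sufficiency, let $\lambda'_j$ be the eigenvalues of $\Lambda_0+Q$, with a real orthonormal eigenbasis $e_j$ consisting of spherical harmonics. The operator $\sum(\lambda_j-\lambda'_j)e_j\otimes e_j$ is real, smoothing and in $\frakR$. Adding it to $Q$ preserves non-degeneracy, and Theorem \ref{thm:main} applies.

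Corollary \ref{cor:iso} follows by applying Theorem \ref{thm:main} to an operator $Q$ associated with $q$. Different constants $V$ give potentials that are not congruent.

For Corollary \ref{cor:sphere}, note that $(\Delta_{\Sp}+W+\frac14)^{1/2}-\frac12=\Lambda_0+S$, where $S$ is real of order $-1$ with principal symbol $W/2|\xi|$. Now apply Theorems \ref{thm:ave} and \ref{thm:main}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:small}}\label{app:small}

Let $G_\infty(z,z')=1/(4\pi|z-z'|)$, and let $\mathcal P$ be the space of real harmonic polynomials of degree at most $M$. For real $W_1,W_2\in C_c^\infty(\B)$ define a symmetric form on $\mathcal P$ by
\[
\Phi(W_1,W_2)(u,u')=\int W_2uu'-\iint (W_1u)(z)\,G_\infty(z,z')\,(W_1u')(z')\,dz\,dz'.
\]

\begin{lemma}\label{lem:regular}
There is a finite-dimensional space of pairs $(W_1,W_2)$, in which every $W_1$ has vanishing moments up to degree $2M$, on which $\Phi$ has a zero with surjective differential.
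\end{lemma}

\begin{proof}
We use the following fact from \cite[Chapter 20]{AS}. Let $\mathcal Q:\R^{n_1}\to\R^{n_2}$ be a quadratic map such that, for every non-zero covector $F$, the form $F\circ\mathcal Q$ has at least $n_2$ negative eigenvalues. Then $\mathcal Q$ has a zero at which its differential is surjective.

We apply this to the term in $W_1$, modulo the range of the term in $W_2$. A covector annihilating that range is a symmetric polynomial $F(z,z')$, harmonic in each variable, with $F(z,z)=0$. The corresponding quadratic form has the kernel $-F(z,z')G_\infty(z,z')$.

Let $F\ne0$, and let $F_l(z,\zeta)$ be the lowest non-zero homogeneous part of $F(z,z+\zeta)$ in $\zeta$. It is harmonic in $\zeta$, of degree $l\ge1$. The kernel is that of a self-adjoint $\Psi$DO whose principal symbol is a non-zero multiple of $F_l(z,\xi)|\xi|^{-2l-2}$. This symbol has mean zero on $|\xi|=1$, so it takes both signs. The form therefore has infinite negative index. This persists under the finitely many moment conditions. By compactness of the unit sphere of covectors, a single finite-dimensional space of functions $W_1$ satisfies the index hypothesis.
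\end{proof}

Now let $\varrho=r_KK^{-1/\kappa'}$, $\varepsilon=K^{-s/5}$ and $M=11s\kappa'$. We look for $v_x$ in the form
\[
v_x(x+\varrho z)=\varrho^{-2}\big(\varepsilon W_1(z)+\varepsilon^2W_2(z)\big),
\]
with $(W_1,W_2)$ close to the zero given by Lemma \ref{lem:regular}. In the variable $z$, we have $\varrho G=G_\infty+O(\varrho K)$. The Taylor polynomials of degree $M$ of solutions lie in the space
\[
\mathcal P_x=\big\{u:\ \deg u\le M,\ -\Delta u+\varrho^2q_0(x+\varrho z)u=O(|z|^{M-1})\big\}.
\]
This space has a basis that tends to a fixed basis of $\mathcal P$ as $\varrho\to0$, uniformly in $x$.

On $\mathcal P_x$ the term $\int W_1uu'$ vanishes. So for fixed $s$ and $K\to\infty$, the map
\[
(W_1,W_2)\longmapsto\varepsilon^{-2}\varrho^{-1}T_x|_{\mathcal P_x\times\mathcal P_x}
\]
tends to $\Phi$ in $C^1$. The coefficients of $\varepsilon^{-2}\varrho^{-1}B_x$ in the variable $z$ are $O(K^{2s/5-2s/3+C})$, and so tend to zero. By the implicit function theorem there is a pair $(W_1,W_2)$, bounded in terms of $s$ and continuous in $B_x$, such that $T_x=B_x$ on $\mathcal P_x$.

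A solution bounded by one in the ball of radius $r_K$ differs from its Taylor polynomial by $O(C_s(\varrho/r_K)^{M+1})=O(C_sK^{-11s})$ on the support of $v_x$. This gives the estimate for $T_x-B_x$. The estimate for $v_x$ follows from $\varrho\ge K^{-3}$. \qed

\section{Proof of Proposition \ref{prop:large}}\label{app:large}

All constructions below are continuous in $c$, and all approximations are uniform in $c$. Choose an admissible $q'$ that equals $V$ for $|x|\le r$, equals $q_0$ for $|x|\ge r_1$, and vanishes on an open shell in between. Replacing $\calD_c$ by $\calD_c+G_{q_0}-G_{q'}$, we may start from $q'$.

Call $w$ an \emph{outer solution} if it is a solution in a neighborhood of $\{r_2\le|x|\le1\}$ in $\overline\B$ and vanishes on $\Sp$. Let $\chi_0$ be supported in $|x|>r_1$ and equal to one near $\{|x|\ge r_2\}$. There $\calD_c=G_{q'}AG_{q'}$, with the smooth kernel $A=(L_{q'}\chi_0\otimes L_{q'}\chi_0)\calD_c$. Approximate $A$ by a kernel of finite rank and polarize. This approximates $\calD_c$ by a finite sum of terms $\pm w\otimes w$, with $w$ an outer solution. We produce these terms one after another, near distinct points of the shell, by the next lemma.

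\begin{lemma}
Let $q$ be admissible, equal to $q_0$ for $|x|\ge r_1$, and zero near a point $x_0$ with $|x_0|<r_1$. Let $w$ be an outer solution, and fix a sign. By changing $q$ in a given neighborhood of $x_0$, one obtains an admissible potential whose Green function is as close as we wish to $G_q\pm w\otimes w$ for $|x|,|x'|\ge r_2$. If $q$ and $w$ depend continuously on $c$, so does the new potential.
\end{lemma}

\begin{proof}
\emph{Step 1: Runge approximation.}
Suppose that a measure $\varpi$ on $\{r_2\le|x|\le1\}$ annihilates $G_q\nu$ for every distribution $\nu$ supported at $x_0$. Then $G_q\varpi$ is flat at $x_0$, so it vanishes for $|x|<r_2$ by unique continuation. For $|x|\ge r_2$ we have $w=G_qL_q(\chi_1w)$, with a cutoff $\chi_1$ such that $L_q(\chi_1w)$ is supported in $|x|<r_2$. Hence $\varpi(w)=0$. By the Hahn-Banach theorem and a partition of unity in $c$, we may therefore assume that $w=G_q\nu$. Let $l\ge3$ be such that $\nu$ has order at most $l-3$.

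\emph{Step 2: reduction to a single multipole.}
Put $Y(z)=\operatorname{Im}(z_1+iz_2)^l$ and $\mu=\eta'Y(\partial)\delta_{x_0}$. We take $\eta'>0$ so small that $G_q\mu$ is small for $|x|\ge r_2$. Fix a closed ball $A_0$ on which $Y\ne0$. By matching moments up to order $l-3$, choose smooth functions $\psi_a=O(a^{-l})$, supported in $x_0+aA_0$, that tend to $\nu$ as $a\to0$.

On $x_0+aA_0$ we have $|G_q\mu|\ge c\eta'a^{-1-l}$ and $G_q\psi_a=O(a^{2-l})$. Put $u=G_q\mu+G_q\psi_a$ and $v=-\psi_a/u$. Then $v$ is smooth and $O(a/\eta')$, so $q+v$ is admissible for small $a$. Also $L_{q+v}u=\mu$. Thus $G_{q+v}\mu=u$ is close to $w$ for $|x|\ge r_2$, and $q+v$ still vanishes near $x_0$. We may therefore assume that $w=G_q\mu$.

\emph{Step 3: a resonator.}
This step adapts the approximation of point interactions by resonant potentials \cite{AGHH}. Let $0\le W\in C_c^\infty(\R^3)$ be non-zero and invariant under the reflections in the $l$ planes $\{Y=0\}$. Consider $A=W^{1/2}G_\infty W^{1/2}$. Among the functions that are odd under all these reflections, its largest eigenvalue $\beta$ is simple. The eigenfunction $\phi$ satisfies $Y\phi\ge0$, because the Dirichlet Green function of a wedge is positive.

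We may assume that $\beta$ is simple on the whole space. Indeed, the eigenfunctions correspond to decaying solutions of $-\Delta u=\beta^{-1}Wu$. By unique continuation, such a solution that vanishes on all the planes is odd, and so corresponds to a multiple of $\phi$. Add to $W$ a small multiple of an invariant smooth approximation of the area measure on a large bounded part of the planes. By first order perturbation theory, this separates the other eigenvalues from $\beta$.

A polynomial that is odd under all the reflections is divisible by $Y$. So for $u$ harmonic near $x_0$,
\begin{equation}\label{eq:multipole}
\int W^{1/2}\phi(z)\,u(x_0+az)\,dz=c_0a^l\mu(u)+O(a^{l+1}),\qquad c_0\ne0.
\end{equation}
Let $A_a$ be obtained from $A$ by replacing $G_\infty$ with $aG_q(x_0+az,x_0+az')$. The kernel $G_q-G_\infty$ is harmonic near $x_0$. So $A_a-A=O(a)$ and, by \eqref{eq:multipole}, $(A_a-A)\phi=O(a^{l+1})$. Thus $A_a$ has a simple eigenvalue $\beta_a\to\beta$, with normalized eigenfunction $\phi+O(a^{l+1})$. This eigenfunction also satisfies \eqref{eq:multipole}.

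Add to $q$ the potential $-(\beta_a-\delta)^{-1}a^{-2}W((x-x_0)/a)$, where $\delta=\mp c_0^2a^{2l+1}$. The result is admissible, since $\beta_a-\delta$ is not an eigenvalue of $A_a$. With $u_a(z)=u(x_0+az)$, the scattering form of the added potential relative to $G_q$ is
\[
-a\big\langle(\beta_a-\delta-A_a)^{-1}W^{1/2}u_a,W^{1/2}u'_a\big\rangle=\mp\mu(u)\mu(u')+O(a).
\]
So the new Green function tends to $G_q\pm G_q\mu\otimes G_q\mu$ as $a\to0$.
\end{proof}

\end{document}
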